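# The optimality of countable support iteration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Countable support is the best way to iterate any projective proper forcing, whether or not it is generated by a real. For the classical forcings and invariants, a version of this is provable in ZFC.

## 0. Introduction

Zapletal [Z1] showed that if the forcing axiom for a definable poset $P$ can be forced while a tame cardinal invariant equals $\aleph_1$, then the countable support iteration of $P$ achieves this. He assumed that $P$ is provably proper and generated by a single real, and that there is a proper class of measurable Woodin cardinals. In this paper I remove the generic real, and I weaken provable properness to preservation of $\aleph_1$ in the ground model of CH. For the classical forcings I also prove a version with no large cardinals. A counterexample marks the limits of both results.

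Throughout, $P$ is a definable preorder on a set of reals, with a largest element. An *iteration of $P$* is a countable support iteration whose iterands are the definition of $P$ evaluated in the current model. The *iterated $P$ extension* of a model is obtained by forcing with $\mathrm{Coll}(\omega_1,\mathbb R)$ if CH fails, and then with the iteration of $P$ of length $\omega_2$.

**0.1. Definition.** A set $A\subset\mathbb R$ is a *$\theta$-cover* if $\forall x\in\mathbb R\ \exists y\in A\ \theta(x,y)$. An invariant is *tame* [Z2] if it has the form
$$\mathfrak x=\min\{|A|:A\text{ is a $\theta$-cover and }\phi(A)\},$$
where $\theta$ is projective and $\phi$ quantifies only over $A$ and $\omega$. Real parameters are permitted, and $\min\emptyset=\infty$. The invariant is *plain* if $\phi$ is absent.

**0.2. Definition.** $FA_\kappa(P)$ says that any $\kappa$ dense subsets of $P$ are met by a filter containing any prescribed condition, and $FA(P)$ is $FA_{\aleph_1}(P)$. The number $\mathrm{cov}(P)$ is the least size of a family of universally Baire sets which covers $\mathbb R$ but ceases to do so in some $P$-extension.

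Note that $FA_\kappa(P)$ implies $\kappa<\mathrm{cov}(P)$. Indeed, if a real is forced to avoid $\kappa$ universally Baire sets, meet the dense sets deciding its digits and the digits of branches through trees for the complements. In particular, $\mathrm{cov}(P)$ is uncountable.

**0.3. Theorem.** *Assume a proper class of measurable Woodin cardinals. Let $P$ be any projective poset and $\mathfrak x$ a tame invariant. Let $V'$ be a generic extension in which CH holds and $P$ preserves $\aleph_1$. The following are equivalent:*

1. *$\mathfrak x<\mathrm{cov}(P)$ holds in some generic extension;*
2. *$FA(P)\wedge\mathfrak x\le\aleph_1$ holds in some generic extension;*
3. *$FA(P)\wedge\mathfrak x\le\aleph_1$ holds in the iterated $P$ extension of $V'$.*

Countability of $\mathfrak x$ is a projective statement, so (2) and (3) are also equivalent with $\mathfrak x=\aleph_1$. Thus Theorem 0.3 contains the main theorem of [Z1]. It applies as well to posets that no real generates, such as the measure algebra on $2^{\omega_1}$.

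For the ZFC result, let $\mathrm{ZFC}^-$ be ZFC without the power set axiom, but with collection, the well-ordering principle and the existence of $\beth_\omega$. As is customary [K], $\mathrm{ZFC}^*$ is a recursive extension of $\mathrm{ZFC}^-$ which may mention the parameter of $P$, and which holds in $H_\chi$ for all large regular $\chi$ in every generic extension.

**0.4. Definition.** Suppose that $P$ and its ordering are analytic. A *candidate* is a countable, possibly ill-founded, model $M$ of $\mathrm{ZFC}^*$ which contains the parameter of $P$ and whose $\omega_1$ is well-ordered. The poset $P$ is *effectively proper* if, for some choice of $\mathrm{ZFC}^*$, the following holds in all generic extensions: for every candidate $M$, each $p\in P^M$ has an extension in $P$ below which all dense subsets of $P^M$ in $M$ are predense.

All Suslin c.c.c. posets are effectively proper, and so are the Sacks, Miller, Laver and Mathias forcings (Lemma 2.1).

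**0.5. Theorem.** *(ZFC) Let $P$ be effectively proper, and let $\mathfrak x$ be a tame invariant whose relation $\theta$ is $\mathbf\Sigma^1_2$.*

1. *If $\mathfrak x\le\kappa$ and $FA_\kappa(P)$ hold for some uncountable $\kappa$, then the iterated $P$ extension satisfies $FA(P)\wedge\mathfrak x\le\aleph_1$. In fact, every $\theta$-cover of size at most $\kappa$ remains a $\theta$-cover after every iteration of $P$.*
2. *If $\mathfrak x$ is plain and the hypothesis of (1) holds in some generic extension, then the iterated $P$ extension of $V$ satisfies $FA(P)\wedge\mathfrak x\le\aleph_1$.*

*For Laver forcing, the hypothesis $FA_\kappa(P)$ can be replaced with $\kappa<\mathfrak b$.*

For Mathias, Hechler and amoeba forcing, it is well known that $FA_\kappa(P)$ holds when $\kappa$ is below $\mathfrak h$, $\mathrm{add}(\text{meager})$ and $\mathrm{add}(\text{null})$ respectively. So, for example, let $\mathfrak x$ be plain with $\theta$ Borel. If $\aleph_1\le\mathfrak x<\mathfrak b$ can be forced, then $\mathfrak x\le\aleph_1$ in the Laver model. The same goes for $\mathfrak h$ and the Mathias model.

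Neither theorem survives the next step up in the complexity of the invariant.

**0.6. Theorem.** *(ZFC) Let $P$ be random forcing.*

1. *There is a Borel relation $\rho$ such that $\min\{|A|:\forall x\ \exists y\in A\ \forall z\in A\ \rho(x,y,z)\}$ is $\aleph_1$ in some generic extension satisfying $FA(P)$, but is $\aleph_2$ in the iterated $P$ extension of any model.*
2. *Consistently, both parts of Theorem 0.5 fail for a plain invariant whose relation $\theta$ is $\Pi^1_2$.*

The strongest earlier results I know are Zapletal's [Z2, Z3] and [Z4, Section 6.1]. With large cardinals, they treat quotient posets $\mathrm{Borel}/I$, which are generated by a real, and they replace $FA(P)$ with an inequality involving a covering number of $I$. Item (1) of Theorem 0.3 is the analogue of that hypothesis for arbitrary posets. The ZFC version in [Z4] requires $I$ to be $\mathbf\Pi^1_1$ on $\mathbf\Sigma^1_1$. This excludes posets adding a dominating real, hence the Laver, Mathias, Hechler and amoeba forcings. Whether the large cardinals are needed for $\mathfrak b$ and $\mathfrak h$ is part of a question raised in the introduction of [Z2].

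Two points remain open. I do not know if Theorem 0.5 holds for all Suslin proper posets, where generic conditions are required only over transitive models. Nor do I know if its forcing axiom can always be weakened to a covering hypothesis, as it can in the ZFC theorem of [Z4].

The outline of the proofs is Zapletal's: compare the iteration with a transfinite game between Adam and Eve, merge a small number of Adam's strategies, and apply absoluteness. The new part is the proof that a condition can force the generic sequence into any suitable set which Adam cannot avoid. In [Z1, Z2] this rests on determinacy of transfinite games. Section 2 instead uses elementary extensions of countable models, in the manner of Keisler and Morley [KM]. Section 3 uses a derivative along a scale. Generic conditions over nonelementary models come from [JS, S2], and Lemma 3.3 adapts an argument of Foreman and Magidor [FM]. I claim no novelty for Lemmas 1.2 and 3.6, versions of which I recall from the theory of quotient posets.

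I need three standard facts. Write $HC$ for the hereditarily countable sets. A *hull* is the transitive collapse of a countable elementary submodel of $H_\chi$ containing the objects under discussion. Here $\chi$ is large and regular, and inaccessible when large cardinals are assumed.

**0.7. Fact.** *(Woodin; see [L]) Assume a proper class of measurable Woodin cardinals. A $\Sigma^2_1$ sentence with real parameters which is true in one generic extension is true in all generic extensions satisfying CH.*

**0.8. Fact.** *(Martin, Steel, Woodin; see [L, St, W]) Assume a proper class of Woodin cardinals, and let $C$ be universally Baire.*

1. *All sets of reals in $L(C,\mathbb R)$ are universally Baire.*
2. *$C$ has a scale whose sequence of prewellorderings is universally Baire.*
3. *In every generic extension, the reinterpreted $C$ is universally Baire and $(HC,\in,C)^V\prec(HC,\in,C)^{V[G]}$.*
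4. *If $H$ is a hull and $g$ is set generic over $H$, then $(HC,\in,C)^{H[g]}\prec(HC,\in,C)$.*

**0.9. Fact.** *(Shelah [S1]) Under CH, a countable support iteration of length $\omega_2$ of proper posets of size at most $\mathfrak c$ is proper and $\aleph_2$-c.c. It keeps CH at intermediate stages, and no new reals appear at stages of uncountable cofinality. It is $\omega^\omega$-bounding if its iterands are.*

For the posets considered here, Fact 0.9 gives $FA(P)$ in the iterated extension by the usual reflection. Given names for a condition $p$ and $\aleph_1$ dense sets, there are unboundedly many stages at which $p$ is present and the restrictions of the sets belong to the current model and are dense there. By genericity, $p$ is in the filter added at one of these stages.

## 1. The iteration in miniature

This section applies in two settings. In the first, $P$ is effectively proper. In the second, marked (LC), there is a proper class of Woodin cardinals, and $P$ is universally Baire and proper in all generic extensions. In both settings, the ordering and compatibility in $P$ are absolute between generic extensions.

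Since there is no generic real, its role is played by the part of the generic filter that a countable model can see.

**1.1. Definition.** A *miniature* of length $\alpha$ is a countable transitive model $H$ of $\mathrm{ZFC}^-$, together with a countable support iteration $\langle\bar P_\beta,\dot Q_\beta:\beta<\alpha\rangle$ in $H$ with limit $\bar P_\alpha$, such that the following holds in all generic extensions. If $\beta<\alpha$, $u\subset\bar P_\beta$ is $H$-generic and $Q_u=\dot Q_\beta/u$, then

- (i) $Q_u$ is a suborder of $P$, and conditions incompatible in $Q_u$ are incompatible in $P$;
- (ii) each $r\in Q_u$ has an extension $q\in P$ below which all dense subsets of $Q_u$ in $H[u]$ are predense.

Under (LC), the reference to generic extensions is redundant by Fact 0.8(3). Being a miniature is then a first order property in $(HC,\in,P)$.

Let $X_\beta$ be the Borel set of $H$-generic filters on $\bar P_\beta$, and let $0$ be the only element of $X_0$. A filter $t\in X_\delta$ has restrictions $t{\restriction}\beta\in X_\beta$ and coordinates $t(\beta)\subset Q_{t\restriction\beta}$. For $u\in X_\beta$ put $X(u)=\{t\in X_{\beta+1}:t{\restriction}\beta=u\}$.

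Every countable support iteration has the following property:

$(*)$ a condition $p$ belongs to the generic filter if and only if each evaluated coordinate of $p$ belongs to the corresponding coordinate of the filter.

Indeed, if $r$ forces the right-hand side, then each $r{\restriction}\xi$ forces that $r(\xi)$ and $p(\xi)$ are compatible. Names for common extensions then form a condition below $r$ and $p$.

Let $s\in X_\beta$, and let each $F_\xi$, for $\beta\le\xi<\delta$, be a set of pairwise compatible conditions in $P$. A *trace* of this sequence over $s$ is a filter $t\in X_\delta$ extending $s$ such that $t(\xi)\subset F_\xi$ for all these $\xi$. By (i) and $(*)$ there is at most one trace. The condition $q$ in (ii) forces that the $P$-generic filter has a trace $t\in X(u)$ with $r\in t(\beta)$.

**1.2. Lemma.** *A hull, together with its copy of an iteration of $P$, is a miniature.*

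*Proof.* If $P$ is effectively proper, this holds because the models $H[u]$ are candidates and compatibility in $P$ is analytic.

Under (LC), item (i) follows from Fact 0.8(4). For (ii), consider the statement that $\mathrm{Coll}(\omega,2^{\mathfrak c})$ forces: every ground model condition has an extension in $P$ below which all ground model dense sets are predense. If $H_0$ is a hull and $k$ is generic for its collapse, the forced assertion about $H_0$ is true in $V$ by properness. So it is true in $H_0[k]$ by Fact 0.8(4). Thus the statement holds in $H_0$, and therefore in $V$.

The same argument works in every generic extension, so by elementarity the statement holds in $H[u]$. Applying Fact 0.8(4) to a collapse extension of $H[u]$ gives (ii). ∎

**1.3. Definition.** A *frame* consists of an iteration $\langle P_\xi:\xi\le\gamma\rangle$ of $P$, an interval $[\alpha_0,\alpha]$ of countable ordinals, and an increasing map $e:[\alpha_0,\alpha]\to\gamma+1$ with $e(\alpha_0)=0$ and $e(\alpha)=\gamma$. For a generic $G\subset P_\gamma$ write $V^\beta=V[G{\restriction}e(\beta)]$ and $G^\beta=G(e(\beta))$.

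Let $\alpha_0\le\beta\le\delta\le\alpha$. In $V^\beta$, consider a miniature of length at least $\delta$ and a filter $s\in X_\beta$. A statement $\Phi(t)$ is *attainable from $s$ at $\delta$* if some condition supported by $\{e(\xi):\beta\le\xi<\delta\}$ forces over $V^\beta$ that $\langle G^\xi:\beta\le\xi<\delta\rangle$ has a trace $t$ over $s$ and $V^\delta\models\Phi(t)$.

Attainments can be composed. Let $\delta_0<\delta_1<\dots$ be a finite or infinite ground model sequence. Consider a recursion whose $n$-th stage makes some choices in $V^{\delta_n}$ and specifies a statement attainable at $\delta_{n+1}$ from the trace obtained so far. The maximal principle gives names for the choices. The conditions that may be used at stage $n$ are all supported by one countable set, so they can be mixed into a single ground model condition. The conditions for different stages have disjoint supports, and their union forces that every stage succeeds.

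**1.4. Lemma.** *If $p\in\bar P_\delta$ and $p{\restriction}\beta\in s$, then "$p\in t$" is attainable from $s$ at $\delta$.*

*Proof.* Induct on $\delta$, for all $\beta$ at once. Successor steps follow from (ii).

For limit $\delta$, choose $\beta=\delta_0<\delta_1<\dots$ cofinal in $\delta$, and list the open dense subsets of $\bar P_\delta$ in $H$ as $O_n$. Put $u_0=s$ and $p_0=p$. Given $p_n{\restriction}\delta_n\in u_n$, use genericity to find $p_{n+1}\le p_n$ in $O_n$ with $p_{n+1}{\restriction}\delta_n\in u_n$. Then attain a trace $u_{n+1}$ over $u_n$ containing $p_{n+1}{\restriction}\delta_{n+1}$. The conditions $p_n$ generate a filter $t\in X_\delta$ with $t{\restriction}\delta_n=u_n$ for all $n$. ∎

Given a miniature, a condition $\bar p\in\bar P_\alpha$ and a $\bar P_\alpha$-name $\bar x\in H$ for a real, write
$$B_y=\{t\in X_\alpha:\bar p\in t\text{ and }\theta(\bar x/t,y)\}.$$

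**1.5. Lemma.** *Let $P_\gamma$ be an iteration of $P$, let $p\in P_\gamma$, and let $\dot x$ name a real. Take a hull with uncollapsing map $\pi$, let $\pi(\alpha,\bar p,\bar x)=(\gamma,p,\dot x)$, and use the frame $e=\pi{\restriction}(\alpha+1)$. If "$t\in B_y$" is attainable from $0$ at $\alpha$, then some extension of $p$ forces $\theta(\dot x,y)$.*

*Proof.* Force with the attaining condition and let $t$ be the trace. I show by induction on $\beta\le\alpha$ that $\pi[t{\restriction}\beta]\subset G{\restriction}e(\beta)$.

If $q\in t{\restriction}\beta$, then the support of $\pi(q)$ is countable, so it is included in $e[\beta]$. For $\xi<\beta$, the induction hypothesis shows that the names $q(\xi)$ and $\pi(q)(e(\xi))$ evaluate to the same real. This real lies in $t(\xi)\subset G^\xi$. Now apply $(*)$.

It follows that $p\in G$ and $\dot x/G=\bar x/t$, which suffices. ∎

Next comes the game. Eve builds a filter $t$ one coordinate at a time, and at every step Adam forbids a small set of continuations.

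**1.6. Definition.** A *system* for a miniature assigns to each $u\in\bigcup_{\xi<\alpha}X_\xi$ an ideal $K_u$ on $X(u)$, possibly improper. The system is *nontrivial* if $\{t\in X(u):r\in t(\xi)\}\notin K_u$ whenever $u\in X_\xi$ and $r\in Q_u$.

A *strategy* is a function $\sigma$ with $\sigma(u)\in K_u$ for all $u$. A filter $t\in X_\delta$ *obeys $\sigma$ above $\beta$* if $t{\restriction}(\xi+1)\notin\sigma(t{\restriction}\xi)$ whenever $\beta\le\xi<\delta$. For $s\in X_\beta$, a set $Y\subset X_\delta$ is *$s$-large* if every strategy is obeyed above $\beta$ by some $t\in Y$ extending $s$. Otherwise $Y$ is *$s$-small*.

**1.7. Lemma.** *Let $s\in X_\beta$ and $\beta\le\eta\le\delta$.*

1. *If all the ideals $K_u$ are closed under unions of size $\kappa$, then so are the $s$-small sets.*
2. *If $Y\subset X_\delta$ is $s$-large, then so is $\{u\in X_\eta:Y\text{ is $u$-large}\}$.*
3. *If the system is nontrivial, $p\in\bar P_\delta$ and $p{\restriction}\beta\in s$, then $\{t\in X_\delta:p\in t\}$ is $s$-large.*

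*Proof.* For (1), take the pointwise union of the strategies. If the conclusion of (2) fails, Adam first steers to some $u$ for which $Y$ is $u$-small, and then switches to a strategy witnessing this. For (3), fix $\sigma$ and repeat the induction of Lemma 1.4, using nontriviality to avoid $\sigma(u)$ at successor steps. ∎

## 2. The ZFC argument

Identify the well-founded part of a candidate $M$ with a transitive set. It includes $HC^M$. A countable tree that is well-founded in $M$ has a rank function into $\omega_1^M$. Hence $\mathbf\Pi^1_1$ statements are absolute for $M$, and $\mathbf\Sigma^1_2$ statements true in $M$ are true.

**2.1. Lemma.** *Suslin c.c.c. posets and the Sacks, Miller, Laver and Mathias forcings are effectively proper.*

*Proof.* A Suslin c.c.c. poset is c.c.c. in all extensions [JS], so this can be included in $\mathrm{ZFC}^*$. A maximal antichain in a candidate is then countable there. Its maximality is a $\mathbf\Pi^1_1$ statement, hence true.

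For the other posets, the usual proof of Axiom A gives more (compare effective Axiom A in [K]). Given $p$, $n$ and an open dense set $O$, it produces $q\le_np$ and a front of the tree of $q$ such that the restriction of $q$ to each node of the front is in $O$. Being a front is $\mathbf\Pi^1_1$, so a front in a candidate is a true front. Treat the dense sets of the candidate one at a time inside it, and take the fusion outside. ∎

For the rest of the section, $P$ is effectively proper. Fix a miniature $H$, and consider only candidates $M$ with $H\in HC^M$. Call an elementary embedding $j:M\to M'$ of candidates *good* if $\omega_1^{M'}=\omega_1^M$. Such an embedding is the identity on $HC^M$.

**2.2. Lemma.** *Let $Y\in M$ be a subset of $X_\delta$, and let $\langle f_n:n\in\omega\rangle$ list the functions from $Y$ to $\omega_1^M$ in $M$. Suppose that $Y=Y_0\supset Y_1\supset\dots$ are nonempty elements of $M$ and that $f_n$ is constant on $Y_{n+1}$. Then there are a good embedding $j:M\to M'$ and $t\in j(Y)$ such that, for each $q\in\bar P_\delta$ and all large $n$, all members of $Y_n$ agree with $t$ on the membership of $q$.*

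I call such a sequence of sets *resolving*, and $t$ its *limit*.

*Proof.* The sets $Y_n$ generate an ultrafilter on the subsets of $Y$ in $M$. Let $M'$ be the ultrapower formed with functions in $M$, and let $t$ be the class of the identity. Łoś's theorem holds by collection and well-ordering in $M$. Every function into $\omega_1^M$ is constant on a set in the ultrafilter, so $M'$ has no new countable ordinals. The last assertion is an instance of Łoś's theorem. ∎

The model $M'$ may be ill-founded even if $M$ is transitive, which is why Definition 0.4 allows such models.

Define a system $K^\kappa$ as follows. A set $Z\subset X(u)$ is in $K^\kappa_u$ if there are $\kappa$ open dense subsets of $P$ such that no filter meeting them all has a trace in $Z$. These ideals are closed under unions of size $\kappa$.

Under $FA_\kappa(P)$ this system is nontrivial. Given $r\in Q_u$ and $\kappa$ dense sets, take $q$ as in Definition 1.1(ii). Some filter containing $q$ meets the given sets and the countably many dense subsets of $Q_u$ in $H[u]$. Its intersection with $Q_u$ is $H[u]$-generic and contains $r$.

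Inside a candidate I use the system $K=K^{\aleph_1}$, as computed there.

**2.3. Lemma.** *Suppose that $u\in X_\xi\cap M$ and that $M$ satisfies "$Y\subset X(u)$ and $Y\notin K_u$". Then some condition in $P$ forces that the generic filter has a trace $t$ over $u$, and that $t\in j(Y)$ for some good embedding $j$ of $M$.*

*Proof.* First work in $M$. Say that $p$ *supports* $Z\subset X(u)$ if, for every $q\le p$ and every family of $\aleph_1$ open dense sets, some filter containing $q$ and meeting these sets has a trace in $Z$.

Suppose that no extension of $p$ supports $Z$. Choose a maximal antichain $C$ below $p$ and, for $q\in C$, open dense sets $O^q_i$, $i<\omega_1$, such that no filter containing $q$ and meeting them has a trace in $Z$. Let $O_i$ consist of the conditions incompatible with $p$, together with those lying below some $q\in C$ and in $O_i^q$. A filter containing $p$ and meeting every $O_i$ contains exactly one $q\in C$, and it meets every $O^q_i$. So it has no trace in $Z$.

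This has two consequences. Some condition $p_0$ supports $Y$. And if $p$ supports $\bigcup_{i<\omega_1}Z_i$, then the conditions supporting some $Z_i$ are dense below $p$.

Now leave $M$, and force with an extension of $p_0$ as in Definition 0.4. If $G$ is the generic filter, then $g=G\cap P^M$ is $M$-generic. By the second consequence, we can build a resolving sequence in which each $Y_n$ is supported by some $p_n\in g$. Let $j$ and $t$ be given by Lemma 2.2. Then $t\in X(u)$.

If $r\in t(\xi)$, then for some $n$ all $t'\in Y_n$ satisfy $r\in t'(\xi)$. In $M$, every extension of $p_n$ is therefore compatible with $r$, and so $r\in g$. Thus $t$ is the trace of $G$. ∎

For Laver forcing there is a second system, based on the ideal of [GRSS]. Suppose that the miniature is a hull of a Laver iteration, and identify each element of $X(u)$ with its Laver real $\ell$. For $h:\omega^{<\omega}\to\omega$, say that $\ell$ *respects $h$ from $m$* if $\ell(n)\ge h(\ell{\restriction}n)$ for all $n\ge m$. In the *Laver system*, $Z\in K_u$ if there is an $h$ that no element of $Z$ respects from any $m$.

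These ideals are closed under unions of size less than $\mathfrak b$. The system is nontrivial: given $r$ and $h$, the condition in Definition 1.1(ii) forces that some $H[u]$-generic real in $[r]$ eventually respects $h$, and this analytic statement is absolute.

**2.4. Lemma.** *Lemma 2.3 holds for the Laver system, provided that $M\models\mathfrak b>\aleph_1$.*

*Proof.* Work in $M$. Say that $a\in\omega^{<\omega}$ *supports* $Z$ if every $h$ is respected from $|a|$ by some $\ell\in Z$ extending $a$. A supported set is not in $K_u$. Conversely, a set $Z\notin K_u$ is supported by arbitrarily long nodes. For if $h_a$ witnesses failure for each $a$ longer than $m$, then $h(b)=\max\{h_a(b):a\subseteq b,\ |a|>m\}$ witnesses $Z\in K_u$.

Suppose that $a$ supports $Z=\bigcup_{i<\omega_1}Z_i$, and let $S$ be the set of proper extensions of $a$ supporting some $Z_i$. I claim there is a well-founded tree with root $a$ whose terminal nodes are in $S$ and whose other nodes split infinitely.

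Otherwise, note that a node which is not the root of such a tree has only finitely many immediate successors that are. This gives a function $h$ such that every $\ell\supset a$ respecting $h$ from $|a|$ avoids $S$. The set $Z'$ of such $\ell\in Z$ is supported by $a$. Since $\mathfrak b>\aleph_1$, some $Z'\cap Z_i$ is not in $K_u$. A long node supporting it belongs to $S$ and is an initial segment of an element of $Z'$, a contradiction.

Outside $M$, start with a node supporting $Y$ and apply the claim to the partition of $Y$ given by $f_0$. At each terminal node, apply it to the piece supported there, partitioned by $f_1$, and continue in this way. All these trees are truly well-founded, and their union is a Laver tree.

A generic branch $\ell$ of this tree passes through nodes $a_0\subsetneq a_1\subsetneq\dots$ supporting the terms of a resolving sequence. Each $Y_n$ has an element extending $a_n$, so the limit $t$ has Laver real $\ell$. Every tree in $t(\xi)$ thus has $\ell$ as a branch and belongs to the generic filter. ∎

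The next lemma is the main step. It holds for either system. In the Laver case, all candidates are assumed to satisfy $\mathfrak b>\aleph_1$.

**2.5. Lemma.** *In the model $V^\beta$ of any frame, suppose that $M$ is a candidate, $s\in X_\beta\cap M$, and $M\models$ "$Y\subset X_\delta$ is $s$-large". Then the statement "$t\in j(Y)$ for some good embedding $j$ of $M$" is attainable from $s$ at $\delta$.*

*Proof.* Induct on $\delta$, for all $\beta$, $M$, $s$ and $Y$ at once. If $\delta=\beta$, use the identity embedding.

If $\delta=\eta+1$, Lemma 1.7(2) in $M$ and the induction hypothesis attain a trace $u\in X_\eta$ and a good $j_1:M\to M_1$ with $M_1\models j_1(Y)\cap X(u)\notin K_u$. Apply Lemma 2.3 or 2.4 to $M_1$ in $V^\eta$, and compose the embeddings.

Let $\delta$ be a limit. Choose $\beta=\delta_0<\delta_1<\dots$ cofinal in $\delta$, and list the functions $f_n:Y\to\omega_1^M$ of $M$. I construct, in $V^{\delta_n}$, a set $Y_n\in M$, a good embedding $j_n:M\to M_n$ and a trace $u_n\in X_{\delta_n}\cap M_n$ such that
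$$M_n\models j_n(Y_n)\text{ is $u_n$-large}.$$
Start with $Y_0=Y$, the identity, and $u_0=s$.

At stage $n$, Lemma 1.7(1) in $M_n$ shows that $j_n(f_n)$ takes some constant value $i$ on a $u_n$-large subset of $j_n(Y_n)$. Since $j_n$ is good, $i\in\omega_1^M$. Put $Y_{n+1}=Y_n\cap f_n^{-1}\{i\}$. This set is in $M$, and $j_n(Y_{n+1})$ is $u_n$-large in $M_n$. By Lemma 1.7(2), so is
$$\{u\in X_{\delta_{n+1}}:j_n(Y_{n+1})\text{ is $u$-large}\}^{M_n}.$$
The induction hypothesis, applied to $M_n$ and this set, attains $u_{n+1}$ and a good embedding $M_n\to M_{n+1}$. Its composition with $j_n$ is $j_{n+1}$.

Compose these attainments. In $V^\delta$, the sets $Y_n$ form a resolving sequence over the original model $M$. Lemma 2.2 gives a good $j$ and a limit $t\in j(Y)$.

It remains to see that $t$ is the trace. Given $q\in\bar P_{\delta_n}$, choose $m\ge n$ so that all members of $Y_m$ agree with $t$ about $q$. By elementarity, so do all members of $j_m(Y_m)$. One of them extends $u_m$, and hence $u_n$. Therefore $t{\restriction}\delta_n=u_n$ for every $n$. ∎

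*Proof of Theorem 0.5.* Let $W$ be the model satisfying the hypothesis, so $W=V$ in (1). In $W$, let $A$ be a $\theta$-cover of size at most $\kappa$. Let $V'$ be $V$ or its $\mathrm{Coll}(\omega_1,\mathbb R)$ extension.

In $V'$, take an iteration of $P$, a condition $p$, a name $\dot x$ for a real, and a hull $H$ as in Lemma 1.5. Then $H\in V$. It is a miniature in $W$ too, since the models $H[u]$ are candidates.

In $W$ we have $\{t\in X_\alpha:\bar p\in t\}=\bigcup_{y\in A}B_y$. By Lemma 1.7(1) and (3), some $B_y$ with $y\in A$ is $0$-large for $K^\kappa$, hence for $K^{\aleph_1}$. Under the Laver hypothesis, use the Laver system instead. Taking a hull, we get:

$(**)$ there is a transitive candidate $M$ with $H,y\in HC^M$ which satisfies "$B_y$ is $0$-large" and, in the Laver case, $\mathfrak b>\aleph_1$.

In case (1), this $M$ belongs to $V'$. In case (2), the existence of $y$ and $M$ as in $(**)$ is $\Sigma^1_2$ in a real of $V$, so by Shoenfield absoluteness some such $y$ and $M$ exist in $V$.

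Apply Lemma 2.5 over $V'$. It attains a trace $t$ and a candidate $M'$ satisfying $\bar p\in t\wedge\theta(\bar x/t,y)$. Since $\theta$ is $\mathbf\Sigma^1_2$, this is true. By Lemma 1.5, an extension of $p$ forces $\theta(\dot x,y)$.

Thus after any iteration of $P$ over $V'$, the set $A$ is a $\theta$-cover in case (1), and $\mathbb R\cap V$ is one in case (2). These sets have size at most $\aleph_1$ in the iterated $P$ extension, and $\phi(A)$ is absolute. ∎

## 3. The absoluteness argument

The ultrapowers of Section 2 need not be correct about projective statements, so the general case requires another argument. Fix a miniature $H$ and $s\in X_\beta$.

**3.1. Definition.** A set $B\subset X_\delta$ is *$s$-positive* if there are a miniature $H'$ of length $\delta$, a filter $s'\in X'_\beta$ and a condition $p'\in\bar P'_\delta$ with $p'{\restriction}\beta\in s'$ such that the following holds. For each $t'\in X'_\delta$ extending $s'$ and containing $p'$, the sequence $\langle t'(\xi):\beta\le\xi<\delta\rangle$ has a trace over $s$, and this trace is in $B$. Otherwise $B$ is *$s$-null*.

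Under (LC), this is a first order property in $(HC,\in,P,B)$. The *standard frame* is the frame on $[\beta,\delta]$ whose map $e$ is onto $\gamma+1$.

**3.2. Lemma.** *(LC) Let $B\subset X_\delta$ be universally Baire.*

1. *In the model $V^\beta$ of any frame, if $B$ is $s$-positive then "$t\in B$" is attainable from $s$ at $\delta$.*
2. *If "$t\in B$" is attainable from $s$ at $\delta$ in the standard frame, then $B$ is $s$-positive.*

*Proof.* For (1), use Lemma 1.4 for $H'$ to attain a trace $t'$ over $s'$ containing $p'$. By Fact 0.8(3), the coordinates of $t'$ have a trace $t\in B$ over $s$. Since $t(\xi)\subset t'(\xi)\subset G^\xi$, this is the required trace.

For (2), let $H'$ be a hull containing $H$, $s$, $B$ and the attaining condition. Put $\beta$ trivial iterands in front of its iteration. By Lemma 1.2 and Fact 0.8(4), this miniature and its copy of the condition witness positivity. ∎

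**3.3. Lemma.** *(LC) Let $C$ be universally Baire, and let $\langle B_i:i<\lambda\rangle\in L(C,\mathbb R)$ be a sequence of $s$-null subsets of $X_\delta$, of any ordinal length. Then its union is $s$-null.*

*Proof.* For $t$ in the union, let $i(t)$ be the least $i$ with $t\in B_i$. The union and the relation $i(t)<i(t')$ are universally Baire. Suppose that the union is positive. Take a hull $H'$ and a condition $p'$ as in the proof of Lemma 3.2(2). Each $H'$-generic $g\ni p'$ has a trace in the union; write $i(g)$ for its index. By Fact 0.8(4), product extensions of $H'$ compare these indices correctly.

Suppose that each $r\le p'$ has extensions $r_0,r_1$ such that $(r_0,r_1)$ forces $i(g_{\rm left})>i(g_{\rm right})$. Split $p'$ in this way, then split the right-hand condition, and so on. Choose a generic $g_n$ containing the $n$-th left-hand condition, with $g_{n+1}$ generic over $H'[g_n]$. Then $i(g_0)>i(g_1)>\dots$, which is impossible.

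So, using symmetry, there is $r\le p'$ such that any two mutually generic filters containing $r$ have the same index. Given any two generic filters containing $r$, there is a third one mutually generic with each. Hence all of them have a single index $i$. Then $H'$ and $r$ witness that $B_i$ is positive, a contradiction. ∎

**3.4. Lemma.** *(LC) Consider a system in which each $K_u$ contains all universally Baire $u$-null subsets of $X(u)$. Then every universally Baire $s$-null set $B\subset X_\delta$ is $s$-small.*

*Proof.* Induct on $\delta$, for all $\beta$, $s$ and $B$ at once. If $\delta=\beta$, both notions say that $s\notin B$.

Let $\delta=\eta+1$. The set $B'=\{u\in X_\eta:B\text{ is $u$-positive}\}$ is universally Baire, and by Fact 0.8(3) it keeps its definition in generic extensions. It is $s$-null, since otherwise two applications of Lemma 3.2(1) would attain "$t\in B$". So $B'$ is $s$-small. For $u\notin B'$ we have $B\cap X(u)\in K_u$. By Lemma 1.7(2), $B$ is $s$-small.

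Let $\delta$ be a limit, and choose $\beta=\delta_0<\delta_1<\dots$ cofinal in it. Fix an enumeration of $\bar P_\delta$ and a universally Baire scale on $B$. For $t,t'\in B$, let $t\mathrel{E_n}t'$ mean that $t$ and $t'$ have the same first $n$ norms and agree on the first $n$ elements of $\bar P_\delta$. By the scale property:

(S) if $t_n\in B$ and $t_{n+1}\mathrel{E_n}t_n$ for all $n$, then the $t_n$ converge to an element of $B$.

Let $C$ be a universally Baire set coding $P$, $B$ and the scale. In $L(C,\mathbb R)$, define sets $D^i_n\subset B$ by recursion on the ordinal $i$. Put $D^0_n=B$, take intersections at limits, and let
$$S^i_n(t)=\{t'{\restriction}\delta_{n+1}:t'\in D^i_{n+1},\ t'\mathrel{E_n}t,\ t'{\restriction}\delta_n=t{\restriction}\delta_n\},$$
$$D^{i+1}_n=\{t\in D^i_n:S^i_n(t)\text{ is $(t{\restriction}\delta_n)$-positive}\}.$$
The recursion stabilizes at universally Baire sets $D^\infty_n$. For $t\in D^\infty_n$, the set $S^\infty_n(t)$ is $(t{\restriction}\delta_n)$-positive. This property and (S) persist to generic extensions by Fact 0.8(3).

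I claim that no $t_0\in D^\infty_0$ extends $s$. Otherwise, work in the standard frame. Given $t_n\in D^\infty_n$ such that $t_n{\restriction}\delta_n$ is the trace so far, attain a trace at $\delta_{n+1}$ in $S^\infty_n(t_n)$. Choose $t_{n+1}\in D^\infty_{n+1}$ extending this trace with $t_{n+1}\mathrel{E_n}t_n$. By (S), the $t_n$ converge to an element of $B$, and this element extends all the traces. So "$t\in B$" is attainable, contradicting Lemma 3.2(2).

For $u\in X_{\delta_n}$, let $Z_u$ be the union of all $u$-null sets of the form $S^i_n(t)$ with $t{\restriction}\delta_n=u$. Such a set depends only on $i$ and the $E_n$-class of $t$, and these classes are well-orderable in $L(C,\mathbb R)$. By Lemma 3.3, the universally Baire set $Z_u$ is $u$-null. By the induction hypothesis it is $u$-small, as witnessed by some strategy $\sigma_u$. Let $\sigma$ be the strategy which, upon reaching $u\in X_{\delta_n}$, follows $\sigma_u$ until $\delta_{n+1}$.

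Suppose that $t\in B$ extends $s$ and obeys $\sigma$ above $\beta$. By the claim, $t\in D_0^{i_0}\setminus D_0^{i_0+1}$ for some $i_0$. Suppose that $t\in D_n^{i_n}\setminus D_n^{i_n+1}$. Then $S_n^{i_n}(t)\subset Z_{t\restriction\delta_n}$, so $t{\restriction}\delta_{n+1}\notin S_n^{i_n}(t)$, and so $t\notin D^{i_n}_{n+1}$. Therefore $t\in D_{n+1}^{i_{n+1}}\setminus D_{n+1}^{i_{n+1}+1}$ for some $i_{n+1}<i_n$. This infinite descent is impossible, so $\sigma$ witnesses that $B$ is $s$-small. ∎

Let $\Psi(A)$ be the statement that for every miniature and all $\bar p$ and $\bar x$, there is $y\in A$ such that $B_y$ is $0$-positive.

**3.5. Lemma.** *(LC) Let $\theta$ be universally Baire.*

1. *Every $\theta$-cover $A$ of size less than $\mathrm{cov}(P)$ satisfies $\Psi(A)$.*
2. *If $\Psi(A)$ holds, then every iteration of $P$ forces that $A$ is a $\theta$-cover.*

*Proof.* Item (2) follows from Lemmas 1.2, 3.2(1) and 1.5.

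For (1), put $\kappa=|A|+\aleph_0<\mathrm{cov}(P)$. Let $K_u$ consist of the sets covered by $\kappa$ universally Baire $u$-null subsets of $X(u)$. I check that this system is nontrivial. Suppose that $Y=\{t\in X(u):r\in t(\xi)\}$ is covered by such sets $Z_i$, $i<\kappa$. Viewing filters as reals, the sets $Z_i$ and the complement of $Y$ cover $\mathbb R$. The condition $q$ of Definition 1.1(ii) forces the trace into $Y$ and, by Lemma 3.2(2), out of every $Z_i$. This contradicts $\kappa<\mathrm{cov}(P)$.

By Lemma 1.7(1) and (3), some $B_y$ with $y\in A$ is $0$-large. By Lemma 3.4 it is $0$-positive. ∎

Lemma 3.5 is a preservation theorem for all universally Baire posets that are proper in every extension, and it uses only a proper class of Woodin cardinals. It remains to obtain properness from the hypothesis of Theorem 0.3.

**3.6. Lemma.** *Under the assumptions of Theorem 0.3, $P$ is proper in all generic extensions.*

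*Proof.* Suppose that $P$ is not proper in an extension $W$. There are $p\in P$ and a stationary set $S$ of countable $N\prec H_\chi^W$ such that no extension of $p$ is $N$-generic. Force with countable closed chains from $S$. This adds no reals, so it does not change $P$. It adds a continuous chain $\langle N_\xi:\xi<\omega_1\rangle$ of members of $S$ with union $H^W_\chi$.

In the resulting model, $p$ forces $\aleph_1$ to be collapsed. Otherwise, in some extension by $G\ni p$, a closure argument gives $\xi$ such that $G\cap N_\xi$ meets all dense sets in $N_\xi$. A condition below $p$ forcing this would be $N_\xi$-generic.

The statement that some condition of $P$ collapses $\aleph_1$ is $\Sigma^2_1$, since a name for a collapsing map is coded by a subset of $P\times\omega\times\omega_1$. By Fact 0.7 it holds in $V'$, a contradiction. ∎

*Proof of Theorem 0.3.* The implications (3)$\to$(2)$\to$(1) are clear. Assume (1). By Lemma 3.6, (LC) holds in all generic extensions. By Lemma 3.5(1), some extension satisfies
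$$\exists A\subset\mathbb R\ \big(\phi(A)\wedge\Psi(A)\big).$$
Since $\Psi$ is first order in $(HC,\in,A)$, this sentence is $\Sigma^2_1$. By Fact 0.7 it has a witness $A\in V'$, necessarily of size at most $\aleph_1$. In the iterated $P$ extension of $V'$, the statement $\phi(A)$ still holds, and $A$ is a $\theta$-cover by Lemma 3.5(2). ∎

Beyond a proper class of Woodin cardinals, the proof used only the conclusion of Fact 0.7. That conclusion is necessary, because it is the case of Theorem 0.3 in which $P$ has one point. To see this, take a $\Sigma^2_1$ sentence $\exists S\ \psi(S)$. Let $\theta(x,y)$ say that $y=(x,0)$ or $y=(x,1)$. Let $\phi(A)$ say that $A$ is the characteristic function of a set satisfying $\psi$, with real quantifiers ranging over the domain of $A$. Then $\mathfrak x=\mathfrak c$ if the sentence holds, and $\mathfrak x=\infty$ otherwise.

The same translation, applied over $L$ to the sentence "there is a nonconstructible real", shows that plainness cannot be dropped from Theorem 0.5(2).

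## 4. The counterexample

Let $P$ be random forcing. Fix a Borel family $\{N_y:y\in\omega^\omega\}$ of null sets that is cofinal in the null ideal of $2^\omega$. For $x\in(2^\omega)^\omega$ and $y,z\in\omega^\omega$ put
$$\rho_0(x,y,z)\iff(\exists n\ x_n\in N_y)\ \vee\ z\not\ge y\ \vee\ (\exists n\ x_n(z(n))=1).$$
Inequalities and domination in $\omega^\omega$ are meant pointwise. The next two lemmas show that this relation distinguishes a measure algebra from a countable support iteration.

**4.1. Lemma.** *Every measure algebra forces $\forall x\ \exists y\in V\ \forall z\in V\ \rho_0(x,y,z)$.*

*Proof.* It suffices to work below a condition $b$ forcing that every $\dot x_n$ is random over $V$. Let $\mu$ be the measure. For each $c\le b$, the distribution of $\dot x_n$ on $c$ is absolutely continuous. Hence $\mu(c\wedge\|\dot x_n(k)=0\|)\to\mu(c)/2$ as $k\to\infty$.

For $a\in\omega^{<\omega}$ put $c_a=b\wedge\bigwedge_{n<|a|}\|\dot x_n(a(n))=0\|$. Choose $y$ such that for each $a$, all but finitely many $n$, and all $k\ge y(n)$,
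$$\mu(c_a\wedge\|\dot x_n(k)=0\|)\le\tfrac23\mu(c_a).$$
For $z\ge y$, the number $m=\lim_l\mu(c_{z\restriction l})$ satisfies $m\le\frac23\mu(c_{z\restriction l})$ for every $l$. So $m=0$, and $b$ forces $\exists n\ \dot x_n(z(n))=1$. ∎

**4.2. Lemma.** *Let $A$ be a dominating family, and let $\dot x$ be the generic sequence of the iteration $P_\omega$. Then $P_\omega$ forces $\forall y\in V\ \exists z\in A\ \neg\rho_0(\dot x,y,z)$.*

*Proof.* Each $\dot x_n$ avoids the ground model null sets. Given $y$ and $p\in P_\omega$, it is therefore enough to find $z\ge y$ in $A$ and $q\le p$ forcing $\forall n\ \dot x_n(z(n))=0$.

Use positive Borel sets as conditions. The first $n$ steps form the measure algebra on $(2^\omega)^n$. So $p(n)$ is given by a Borel set $C_n\subset(2^\omega)^n\times2^\omega$, and we may assume that all its sections $C_n(a)$ have positive measure. Let $\mu$ be the law of the process which picks $x_n$ from $C_n(x{\restriction}n)$ according to normalized Lebesgue measure.

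Call $a\in(2^\omega)^n$ *$k$-good* if $\{b\in C_n(a):b(k)=0\}$ has relative measure at least $1/3$ in $C_n(a)$. Each $a$ is $k$-good for all large $k$. Since $A$ is dominating, there is $z\ge y$ in $A$ with
$$\mu(x{\restriction}n\text{ is not $z(n)$-good})<3^{-n}2^{-n-2}\quad\text{for all }n.$$

Let $C_n'(a)=\{b\in C_n(a):b(z(n))=0\}$ if $a$ is $z(n)$-good, and let $C'_n(a)=C_n(a)$ otherwise. Let $\nu$ be the law of the corresponding process. On the first $n$ coordinates we have $\nu\le3^n\mu$. So the event $E$ that every $x{\restriction}n$ is $z(n)$-good has $\nu(E)\ge1/2$.

Let $h(a)$ be the probability of $E$ when the second process is started from $a$. The function $h$ is Borel, $h(\emptyset)>0$, and $h(a)$ is the average of $h(a^\frown b)$ over $b\in C'_n(a)$. Define the section of $q(n)$ at $a$ to be $\{b\in C_n'(a):h(a^\frown b)>0\}$ if $h(a)>0$, and $C_n'(a)$ otherwise.

All these sections have positive measure, so $q$ is a condition below $p$. By induction, $q$ forces $h(\dot x{\restriction}n)>0$ for all $n$. Hence it forces that $\dot x{\restriction}n$ is $z(n)$-good and that $\dot x_n(z(n))=0$. ∎

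*Proof of Theorem 0.6.* For (1), let $\mathfrak z$ be the least size of a dominating family $A$ such that $\forall x\ \exists y\in A\ \forall z\in A\ \rho_0(x,y,z)$. This has the stated form, since an extra digit of $x$ can indicate which of the two requirements is being tested.

Force CH and add $\aleph_2$ random reals with a measure algebra. Then $\mathrm{cov}(\text{null})=\aleph_2$, so $FA(P)$ holds. By Lemma 4.1, the reals of the CH model witness $\mathfrak z=\aleph_1$.

In an iterated $P$ extension, a dominating family of size $\aleph_1$ belongs to an intermediate model. By Lemma 4.2, the next $\omega$ generic reals show that it is not a witness. So $\mathfrak z=\aleph_2$ there.

For (2), let $\theta(x,y)$ be the $\Pi^1_2$ statement $\forall z\in L\ \rho_0(x,y,z)$. Let $V$ be the extension of $L$ by the measure algebra adding $\aleph_2$ random reals. In $V$, the axiom $FA(P)$ holds and $\mathbb R\cap L$ is a $\theta$-cover of size $\aleph_1$.

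By Fact 0.9, $\omega^\omega\cap L$ remains dominating throughout the iterated $P$ extension of $V$. Any set of $\aleph_1$ reals in that extension is included in an intermediate model. Lemma 4.2, applied there with $A=\omega^\omega\cap L$, shows that the set is not a $\theta$-cover. ∎

## References

[FM] M. Foreman, M. Magidor, *Large cardinals and definable counterexamples to the continuum hypothesis*, Ann. Pure Appl. Logic 76 (1995).

[GRSS] M. Goldstern, M. Repický, S. Shelah, O. Spinas, *On tree ideals*, Proc. Amer. Math. Soc. 123 (1995).

[JS] H. Judah, S. Shelah, *Souslin forcing*, J. Symbolic Logic 53 (1988).

[K] J. Kellner, *Preserving non-null with Suslin$^+$ forcings*, Arch. Math. Logic 45 (2006); arXiv:math/0211385.

[KM] H. J. Keisler, M. Morley, *Elementary extensions of models of set theory*, Israel J. Math. 6 (1968).

[L] P. Larson, *The Stationary Tower*, University Lecture Series 32, AMS, 2004.

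[S1] S. Shelah, *Proper and Improper Forcing*, 2nd ed., Springer, 1998.

[S2] S. Shelah, *Properness without elementaricity*, J. Appl. Anal. 10 (2004).

[St] J. Steel, *The derived model theorem*, in Logic Colloquium 2006, Cambridge University Press, 2009.

[W] W. H. Woodin, *The Axiom of Determinacy, Forcing Axioms, and the Nonstationary Ideal*, 2nd ed., de Gruyter, 2010.

[Z1] J. Zapletal, *Countable support iteration revisited*, arXiv:math/0106203.

[Z2] J. Zapletal, *Isolating cardinal invariants*, J. Math. Logic 3 (2003), 143–162; arXiv:math/0106202.

[Z3] J. Zapletal, *Descriptive Set Theory and Definable Forcing*, Mem. Amer. Math. Soc. 167 (2004).

[Z4] J. Zapletal, *Forcing Idealized*, Cambridge Tracts in Mathematics 174, Cambridge University Press, 2008.
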